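# First-order supergravities have BV actions of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a class of two-derivative supergravities in any dimension $D\ge4$, we prove that the theory with an independent spin connection has a covariant Batalin–Vilkovisky (BV) action that is quadratic in the antifields. The action has only two quadratic terms and is determined by the square of one supersymmetry transformation. We write it in closed form for $N=1$, $D=4$ supergravity with cosmological and Holst terms, and for $D=11$ supergravity. In both cases rank two is optimal among covariant actions.

## 1. Previous results and what is new

The *rank* of a BV action is its degree in the antifields. The general theory [HT] solves the classical master equation $(S,S)=0$ by a formal series and gives no bound on the rank. For supergravity, finite solutions have been found one theory at a time.

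- **Without an independent connection**, master actions are known for $N=1$, $D=4$ [BBOW], for $D=11$ ([M], see also [dWNP]), and for $N=1$, $D=10$ with Yang–Mills multiplets [KSV].
- **With an independent connection**, Julia and Silva [JS] found the supersymmetry transformations of general supergravities. Cattaneo and Fila-Robattino [CF] state a rank-two BV action for pure $N=1$, $D=4$ supergravity with zero cosmological constant. Grigoriev and Mamekin [GM] treat that theory and its AdS version by a presymplectic AKSZ model, in which the BV fields arise as a symplectic quotient.

The proof in [CF] checks $Q^2=0$ only on the coframe. Section 8 shows that this check discards a nonzero term, so the printed action does not satisfy the master equation. We prove its qualitative conclusion, with a different action, in a much stronger form.

1. **Theorem 1** gives one formula for a covariant first-order BV action of rank two. It holds in every dimension $D\geq 4$, with any number of gravitini, scalars, spin-½ fields and form fields.
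2. **Theorem 2** makes the formula explicit for $N=1$, $D=4$, with any cosmological constant $\le0$ and any real Holst coupling, and for $D=11$.
3. **Theorem 3** shows that these two theories have no covariant first-order action of rank one.

To my knowledge, no rank bound for a general class of supergravities was known, and no first-order BV supergravity action was known above four dimensions. Yang–Mills gaugings, self-dual forms and boundaries are not treated here.

The proof uses homological perturbation theory [HT], Henneaux's locality argument [H], and covariant jet variables as in [B]. Form fields are packaged in a group element as in [CJLP]. The auxiliary part of the connection is taken inert under supersymmetry, in the spirit of [JS]. Symmetric variations of the frame go back to [BG] and underlie [KSV]. The key observation is that, with symmetric variations, the ghost transformations contain no antifields. This allows the connection to be made independent without raising the rank.

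## 2. Setting and statements

### 2.1 The theories

Let $M$ be an oriented $D$-manifold, $D\ge4$, with a principal $\mathrm{Spin}(1,D-1)$-bundle, and let $V$ be Minkowski space. Functionals are local and are taken modulo total derivatives. Signs follow total parity. The fields are:

- a coframe $e$, with Levi-Civita connection $\omega(e)$ and covariant derivative $\nabla$;
- scalars $\phi:M\to U$, with $U\subset\mathbb R^n$ open;
- odd fermions $\Psi=(\psi_\mu,\lambda)$, valued in sums of possibly chiral spinor modules;
- forms $A\in\bigoplus_p\Omega^p\otimes\mathfrak n_p$, where $\mathfrak n=\bigoplus_{p=1}^{D-2}\mathfrak n_p$ is a finite-dimensional graded Lie algebra with $\mathfrak n_p$ in degree $-p$.

Put $g=\exp A$, $F=g^{-1}dg$ and $d_F=d+[F,\cdot]$. Then $dF+F^2=0$ and $d_F^2=0$. For abelian $\mathfrak n$, $F=dA$.

Let $m$ be a mass parameter and let $\chi$ be the commuting supersymmetry ghost. A schematic monomial such as $\chi\Psi$ denotes a Lorentz-equivariant expression of that shape in frame components, with coefficients in $C^\infty(U)$. We assume the following.

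**(H1)** The second-order action is
$$S_0=\int\mathrm{vol}\,\big(R-\bar\psi_a\gamma^{abc}\nabla_b\psi_c-\bar\lambda\gamma^a\nabla_a\lambda-G_{ij}(\phi)\nabla\phi^i\!\cdot\!\nabla\phi^j-Z_{IJ}(\phi)F^I\!\cdot\!F^J+L'\big)+S_{\rm top},$$
with nondegenerate kinetic terms. Here $L'$ consists of terms $m^2$, $m\Psi\Psi$, $F\Psi\Psi$, $\nabla\phi\,\Psi\Psi$ and $\Psi^4$. The functional $S_{\rm top}$ consists of $\int\theta_{IJ}(\phi)F^I\wedge F^J$ and of Chern–Simons terms in $A$ whose variation is $\int g^{-1}\dot g\wedge(\text{quadratic in }F)$. The action is invariant under the variations $g^{-1}\dot g=d_F\varepsilon$.

**(H2)** There is an odd vector field $\sigma$ with $\sigma S_0=0$, of the following form. Write $\sigma e^a=t^a{}_be^b$. Then $t$, $\sigma\phi$ and $g^{-1}\sigma g$ have the shape $\chi\Psi$. The expressions $\sigma\psi_\mu-\nabla_\mu\chi$ and $\sigma\lambda$ consist of terms $m\chi$, $F\chi$, $\nabla\phi\,\chi$ and $\Psi\Psi\chi$.

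**(H3)** The first-order action is
$$S^{\rm I}=S_0+\tfrac12\int\mathrm{vol}\;H(\kappa,\kappa),\qquad\kappa=\omega-\hat\omega .$$
Here $\hat\omega-\omega(e)$ has the shape $\Psi\Psi$, and $H$ is a constant, nondegenerate, invariant symmetric form on $V\otimes\Lambda^2V$.

Hypotheses (H1) and (H2) describe the standard form of a supergravity in Einstein frame, with composite local symmetries fixed and fermions normalised. Examples are $N=1$, $D=4$ supergravity with neutral chiral and abelian vector multiplets, the ungauged extended theories in $D=4,5$, pure $N=1$ and massless IIA in $D=10$, and $D=11$.

For (H3), recall that $R(\omega)=R+\frac12H_0(\omega-\omega(e),\omega-\omega(e))$ up to a divergence, with $H_0$ nondegenerate. Completing the square puts the usual Palatini–Cartan actions in the form (H3); see [JS].

We call $\sigma$ **symmetric** if $t_{ab}=t_{ba}$. This can always be arranged by subtracting the Lorentz rotation $t_{[ab]}$, which preserves (H2).

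We trade $\omega$ for the half-density $y=|\det e|^{1/2}\kappa_{abc}$ and put $\langle y,y'\rangle=\int H(y,y')$. Thus $S^{\rm I}=S_0+\frac12\langle y,y\rangle$. This change of fields is local and has a local inverse. Its cotangent lift is linear in the antifields, so it preserves both the master equation and the rank. The antifield $y^*$ is paired with $y$ by $\langle\,,\rangle$.

### 2.2 Ghosts and antifields

An infinitesimal automorphism of the principal bundle can be written $u=\nabla_v+n$, with $v$ a vector field and $n_{ab}$ a Lorentz generator. It acts on fields by $L_u$, with $[L_u,L_{u'}]=L_{[u,u']}$. On spinors, $n$ acts by $\frac14n_{ab}\gamma^{ab}$. Let $\mathbf c$ be the odd ghost for these automorphisms, and $\xi$ its vector part.

Let $\mathfrak g_j=\bigoplus_p\Omega^{p-j}\otimes\mathfrak n_p$ for $j\ge0$. The form ghosts are $C_j\in\mathfrak g_j$, of ghost number $j\ge1$. Put $C=\sum C_j$ and $\mathbf g=g\exp C$. The BRST operator of the bosonic symmetries is
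$$Q_b\Phi=L_{\mathbf c}\Phi\quad(\Phi=e,\phi,\Psi,\chi),\qquad Q_b\mathbf c=\tfrac12[\mathbf c,\mathbf c],\qquad Q_b\mathbf g=L_\xi\mathbf g+s\mathbf g,$$
where $s\mathbf g=d\mathbf g-\mathbf gF$. We have $g^{-1}sg=d_FC_1$, so $sF=0$, and therefore $s^2\mathbf g=\mathbf g(dF+F^2)=0$. Since $s$ commutes with diffeomorphisms, $Q_b^2=0$.

For a vector field $X$ on the fields and ghosts, put $h(X)=\int(X\Phi^i)\Phi_i^*$. Normalise the antibracket so that $(h(X),f)=Xf$ for antifield-independent $f$. Then $(h(X),h(X'))=h([X,X'])$, and
$$S_b=S_0+h(Q_b)\qquad\text{satisfies}\qquad(S_b,S_b)=0.$$

For $a=\sum a_j$ with $a_j\in\mathfrak g_j$, and for $u=\nabla_v+n$, define vector fields by
$$X_a\mathbf g=\mathbf ga,\qquad P_u\mathbf c=u,\qquad P_u\mathbf g=\iota_v\mathbf g,$$
with all other components zero. We let $\sigma$ act on $\mathbf g$ as $X_{g^{-1}\sigma g}$, and trivially on $\mathbf c$ and $\chi$.

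Replace the antifields of $A,C,\mathbf c$ by the variables $C_j^*$ ($j\ge0$) and $\pi$ defined by
$$h(X_a)=\int\mathrm{vol}\sum_ja_j\cdot C_j^*,\qquad h(P_u)=\int\mathrm{vol}\,\big(v^a\pi_a+\tfrac12n^{ab}\pi_{ab}\big).$$
This is an invertible pointwise linear change. The other antifields become tensors after division by $|\det e|$.

A **covariant expression** is a polynomial, with coefficients in $C^\infty(U)$, in the frame components of the following objects and of their iterated covariant derivatives.

| object | $m,F,\nabla\phi$ | Riem | $\Psi,\chi$ | $e^*,\phi^*$ | $C_j^*$ | $\Psi^*$ | $\chi^*$ | $\pi_a$ | $\pi_{ab}$ |
|---|---|---|---|---|---|---|---|---|---|
| weight | 1 | 2 | ½ | 1 | 1 | ½ | ½ | 1 | 0 |
| antighost number | 0 | 0 | 0 | 1 | $j+1$ | 1 | 2 | 2 | 2 |

Each further $\nabla$ adds one to the weight. Let $\mathcal C$ be the algebra of covariant expressions. Let $\mathcal W$ be the space of functionals $\int\mathrm{vol}\,f$ with $f\in\mathcal C$ a Lorentz scalar. On $\mathcal C$, the ghost number is the degree in $\chi$ minus the antighost number.

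The weight comes from a grading of all local functions. In a local trivialisation, give weight $0$ to $e,\phi,A,C,\xi$, weight ½ to $\Psi,\chi$, and weight $1$ to $\partial_\mu$, $m$ and the Lorentz ghost. Put $w(\Phi^*)=1-w(\Phi)$. Then the antibracket has weight $-1$, while $S_b$ and $h(\sigma)$ have weight $2$.

### 2.3 The theorems

**Theorem 1.** *Assume (H1)–(H3), with $\sigma$ symmetric. There is a unique choice of a vector $v$, an element $\Sigma\in\mathfrak g_1$, a spinor $\eta$ and a functional $W_\Psi$, of the shapes*
$$v\sim\chi\chi,\qquad\Sigma\sim\chi\chi,\qquad\eta\sim\chi\chi\Psi,\qquad W_\Psi\sim\int\mathrm{vol}\;\chi\chi\Psi^*\Psi^*,$$
*with the following property. Put*
$$u=\nabla_v+n,\quad n_{ab}=\nabla_{[a}v_{b]}+t_{ac}t^c{}_b,\qquad Q_0=Q_b+\sigma+P_u+X_\Sigma+\eta\frac{\partial}{\partial\chi}.\tag{1}$$
*Then*
$$\boxed{S=S^{\rm I}+h(Q_0)+\langle L_{\mathbf c}y,y^*\rangle+W_\Psi+\tfrac12\langle L_uy^*,y^*\rangle}\tag{2}$$
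*satisfies $(S,S)=0$. The data $v,\Sigma,\eta,W_\Psi$ are determined by $\sigma^2$ on the classical fields, through the closure relation (7) below.*

So $S$ has rank two, and its quadratic part contains no antifields of ghosts. Diffeomorphisms and Lorentz transformations act on all fields, including $\omega$, in the standard way.

For the explicit formulas we use the conventions of [FVP]. On commuting spinors, $\bar\alpha\gamma^{a_1\dots a_r}\beta$ is symmetric for $r=1,2$ and antisymmetric for $r=0,3,4$. Antisymmetrisation has weight one, and components of forms stand to the left of the differentials. Define $\hat\omega$, with derivative $\hat D$, by
$$\hat D_\mu e^a_\nu-\hat D_\nu e^a_\mu=\tfrac12\bar\psi_\mu\gamma^a\psi_\nu.\tag{3}$$

**(a) $N=1$, $D=4$.** For real $m$ and $\beta$, let
$$S^{\rm I}=\int\mathrm{vol}\,\big(R(\omega)-\bar\psi_\mu\gamma^{\mu\nu\rho}D^\omega_\nu\psi_\rho-m\bar\psi_\mu\gamma^{\mu\nu}\psi_\nu+6m^2\big)+\beta\int\mathcal T^a\wedge\mathcal T_a .$$
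Here $\mathcal T^a=\kappa^a{}_b\wedge e^b$ is the supertorsion. At $\psi=0$ the last term is the Holst term, up to an exact form. Put $S_0=S^{\rm I}|_{\omega=\hat\omega}$ and $T_a=-\frac m2\gamma_a$. Up to conventions, the theory of [CF] is the case $m=\beta=0$.

**(b) $D=11$.** Let $S_0$ be the Cremmer–Julia–Scherk action, and take $H=H_0$ in (H3). Put
$$T_a=\tfrac{\sqrt2}{288}\Gamma_a^{bcde}\hat F_{bcde},\qquad\Gamma_a^{bcde}=\gamma^{bcde}{}_a-8\delta^b_a\gamma^{cde},$$
$$\hat F_{\mu\nu\rho\tau}=4\partial_{[\mu}A_{\nu\rho\tau]}+\tfrac{3\sqrt2}2\bar\psi_{[\mu}\gamma_{\nu\rho}\psi_{\tau]}.$$

We use the classical result ([DZ], [T], [CJS]; see [FVP, Ch. 9–10]) that in both cases $S_0$ is invariant under
$$\sigma_0e^a_\mu=\tfrac12\bar\chi\gamma^a\psi_\mu,\qquad\sigma_0\psi_\mu=\hat D_\mu\chi+T_\mu\chi,\qquad\sigma_0A_{\mu\nu\rho}=-\tfrac{3\sqrt2}4\bar\chi\gamma_{[\mu\nu}\psi_{\rho]},$$
where $A$ is absent in case (a). Define
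$$K^a=\tfrac14\bar\chi\gamma^a\chi,\qquad t_{ab}=\tfrac12\bar\chi\gamma_{(a}\psi_{b)},\qquad\ell_{ab}=-\tfrac12\bar\chi\gamma_{[a}\psi_{b]}.$$
Then $\sigma=\sigma_0+L_\ell$ is symmetric. Write the gravitino antifield as $\zeta^a$, normalised so that the gravitino term of $h(X)$ is $\int\mathrm{vol}\;\overline{X\psi_\mu}\,\zeta^\mu$.

**Theorem 2.** *In theories (a) and (b), the action (2) solves the master equation with*
$$v=-K,\qquad\eta=K^a\psi_a+\tfrac14\ell_{ab}\gamma^{ab}\chi,\qquad\Sigma_{\mu\nu}=-\tfrac{\sqrt2}8\bar\chi\gamma_{\mu\nu}\chi,\qquad W_\Psi=\tfrac12\int\mathrm{vol}\;\overline{N_a(r)}\,\zeta^a,$$
*where*
$$r_{ab}=\frac1{D-2}\Big(\gamma_{[a}\zeta_{b]}-\frac1{D-1}\gamma_{ab}\gamma_c\zeta^c\Big),$$
$$N_a(r)=K^br_{ab}+\tfrac1{16}\big[\bar\chi(2\gamma_cr_{ab}-\gamma_ar_{bc})\big]\gamma^{bc}\chi-\tfrac1{96}\big[\bar\chi\gamma_{[bc}r_{de]}\big]\Gamma_a^{bcde}\chi.\tag{4}$$
*In case (a), omit $\Sigma$ and the last term of (4).*

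To state optimality, allow covariant expressions to contain also $\kappa$, of weight $1$, and $\kappa^*=|\det e|^{-1/2}y^*$, of weight $0$ and antighost number $1$. A **covariant first-order BV action** is a solution of the master equation of the form
$$S_b+\tfrac12\langle y,y\rangle+\langle L_{\mathbf c}y,y^*\rangle+W,$$
where $W=h(\sigma')+O(\chi^2)$ is covariant, of weight $2$ and ghost number $0$. The action (2) is of this form.

**Theorem 3.** *In theories (a) and (b), consider a covariant first-order BV action such that $\sigma'e=\sigma_0e$ up to a Lorentz rotation and $\sigma'\psi-\nabla\chi$ contains no derivative of $\chi$. Its rank is at least two.*

## 3. Covariant functionals

The fields $y,y^*$ play no role in Sections 3 and 4.

**Lemma 4.** *For $W\in\mathcal W$ and $f\in\mathcal C$, both $(W,f)$ and $(S_b,f)-L_{\mathbf c}f$ lie in $\mathcal C$. Hence $(\mathcal W,\mathcal W)\subset\mathcal W$ and $(S_b,\mathcal W)\subset\mathcal W$.*

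*Proof.* Let $\hat L_u$ act as $L_u$ on $e,\phi,\Psi,\chi$, as $X_{\iota_vF}$ on $\mathbf g$, and trivially on $\mathbf c$. For even, field-independent parameters we have
$$[X_a,X_{a'}]=X_{[a,a']},\qquad[X_a,P_u]=X_{\iota_va},\qquad[P_u,P_{u'}]=0,$$
$$[X_a,Q_b]=X_{L_\xi a+d_F(a-a_0)},\qquad[P_u,Q_b]=P_{[u,\mathbf c]}+\hat L_u.\tag{5}$$
The first line is immediate. For the second, use $X_aF=d_Fa_0$ and $P_uF=0$. On $\mathbf g$ one gets
$$[X_a,s]\mathbf g=d(\mathbf ga)-\mathbf gaF-\mathbf g\,d_Fa_0-(d\mathbf g-\mathbf gF)a=\mathbf g\,d_F(a-a_0),$$
$$[P_u,Q_b]\mathbf g=L_v\mathbf g-L_\xi\iota_v\mathbf g-d\iota_v\mathbf g-(\iota_v\mathbf g)F-\iota_v(L_\xi\mathbf g+d\mathbf g-\mathbf gF)=\iota_{[v,\xi]}\mathbf g+\mathbf g\,\iota_vF.$$
The remaining components follow directly from the definitions.

It follows that the antibrackets among the basic variables
$$e,\ \phi,\ F,\ \Psi,\ \chi,\ e^*,\ \phi^*,\ \Psi^*,\ \chi^*,\ C_j^*,\ \pi$$
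are given by covariant differential operators. The Euler–Lagrange expressions of $S_0$ are covariant by (H1). So, by (5), $(S_b,\cdot)$ sends each basic variable to its $L_{\mathbf c}$-variation plus a covariant expression.

The first variation of a covariant expression is covariant and linear in the variations of the basic variables, because the variation of $\omega(e)$ is linear in $\nabla\dot e$. The chain rule and integration by parts now give the first claim. For a scalar $f$, the term $L_{\mathbf c}(\mathrm{vol}\,f)$ is a total derivative, which gives the second. ∎

Define the Koszul–Tate differential $\delta$ on $\mathcal C$ by
$$(S_b+h(\sigma),f)=L_{\mathbf c}f+\delta f+(\text{terms of higher degree in }\chi).$$
It kills the fields and $\chi$, commutes with $\nabla$, preserves the degree in $\chi$, lowers the antighost number by one, and raises the weight by one.

Since $\sigma S_0=0$, the antibracket of $S_b+h(\sigma)$ with itself is an element of $\mathcal W$ of degree at least two in $\chi$. Bracketing with that element raises the degree in $\chi$. The Jacobi identity, evaluated at $\mathbf c=0$, therefore gives $\delta^2=0$.

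**Lemma 5.** *In positive antighost number, $\delta$ is exact on $\mathcal C$. It is also exact there on the part of $\mathcal W$ of positive degree in $\chi$.*

*Proof.* The symmetrised derivatives of $\chi$ are free generators of $\mathcal C$ and are killed by $\delta$. For the first claim it thus suffices to treat the $\chi$-independent subalgebra $\mathcal C_0$.

*Reduction to a linear problem.* Filter $\mathcal C_0$ by the powers of the ideal $I$ generated by the $\chi$-independent entries of the table and their derivatives. The associated graded algebra is $C^\infty(U)\otimes\mathrm{Sym}(E)$. Here $E$ is spanned by $m$ and the flat derivatives of the linearised Riemann tensor, of $dA$, $d\phi$, $\Psi$, and of the antifields.

Indeed, modulo $I^2$ covariant derivatives commute and the linearised Bianchi identities hold. There are no further relations, as one sees by taking lowest-order terms around flat space with constant $\phi$.

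Every generator has positive weight plus antighost number, and $\delta$ preserves this sum. At a fixed value of the sum we therefore have a bounded complex of finite-rank vector bundles on $U$, with a finite filtration. Fibrewise exactness in positive degree forces the differentials to have constant rank, and so implies exactness on smooth sections. By the filtration and the Künneth formula, it remains to prove that $E$ is exact in positive antighost number at each point of $U$.

*The linear problem.* Write $z_a$ for $\partial_a$. The antifields span free $\mathbb R[z]$-modules. Up to invertible factors, $\delta$ acts on $E$ as follows. It sends each antifield of antighost number one to the corresponding free massless field equation, and
$$C_j^*\mapsto\partial\cdot C_{j-1}^*,\qquad\chi^*\mapsto\partial\cdot\psi^*,\qquad\pi_a\mapsto\partial^be^*_{ab},\qquad\pi_{ab}\mapsto e^*_{[ab]}.$$
We use that $\mathbb R[z]$ is a domain and that the Koszul differential $z\wedge$ is exact in form degrees less than $D$. Let $\varepsilon(z)$ be the coefficient of an antifield in a cycle of antighost number one.

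- *Scalars and spin ½.* Each of $z^2\varepsilon=0$ and $\gamma^az_a\varepsilon=0$ implies $\varepsilon=0$.

- *Forms.* If $\iota_z(z\wedge\varepsilon)=0$, then $z^2\,z\wedge\varepsilon=0$, so $z\wedge\varepsilon=0$. Koszul exactness gives exactness at $C_0^*$ and at all higher $C_j^*$.

- *Gravitini.* Put $\rho=z\wedge\varepsilon$. Contracting $\gamma^{abc}\rho_{bc}=0$ with $\gamma_a$ gives $\gamma^{bc}\rho_{bc}=0$, and then $\gamma^b\rho_{bc}=0$. Contracting $z\wedge\rho=0$ with a gamma matrix now gives $\gamma^az_a\rho=0$. Hence $\rho=0$, and $\varepsilon_a=z_a\varepsilon'$ for a unique $\varepsilon'$.

- *Graviton.* The linearised Einstein tensor of $f_{ab}=\varepsilon_{(ab)}$ vanishes, hence so does its Ricci tensor. The Bianchi identity gives $z^2\,\mathrm{Riem}=0$, so $\mathrm{Riem}=0$. Koszul exactness gives $z_af_{bc}-z_bf_{ac}=z_cB_{ab}$, with $B$ skew. Antisymmetrising shows $z\wedge B=0$, so $B=z\wedge x$. One more application gives $f_{bc}=z_cx_b+z_bx'_c$. Symmetrising, we get $\varepsilon_{ab}=z_bv_a+n_{ab}$ with $n$ skew. The pair $(v,n)$ is unique, since $z_{(a}v_{b)}=0$ forces $v=0$.

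This proves the first claim. By complete reducibility of finite-dimensional Lorentz modules, an equivariant cycle has an equivariant primitive.

*Functionals.* Let $O\in\mathcal W$ be a cycle of positive antighost number and of degree $k>0$ in $\chi$. Let $O_\chi$ be its Euler–Lagrange derivative with respect to $\chi$, which is a covariant spinor. This derivative commutes with $\delta$, so $O_\chi=\delta f$ for a covariant spinor $f$. Euler's identity gives
$$O=\frac1k\int\mathrm{vol}\;\chi\cdot O_\chi=\delta\Big(\frac1k\int\mathrm{vol}\;\chi\cdot f\Big).\qquad∎$$

## 4. The second-order solution

**Proposition 6.** *Assume (H1) and (H2). There is a unique $W=\sum_{k\ge1}W_k\in\mathcal W$, of weight $2$ and ghost number $0$, with $W_k$ of degree $k$ in $\chi$ and $W_1=h(\sigma)$, such that $S^{\rm II}=S_b+W$ solves the master equation. Moreover, $W_2$ is already determined by the part of that equation of degree two in $\chi$.*

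*Proof.* Let $k\ge2$. Suppose that $S_{<k}=S_b+W_1+\dots+W_{k-1}$ satisfies
$$(S_{<k},S_{<k})=O_k+(\text{degree}>k\text{ in }\chi),$$
with $O_k$ of degree $k$. This holds for $k=2$, since $\sigma S_0=0$.

By Lemma 4, $O_k\in\mathcal W$. It has weight $3$ and antighost number $k-1>0$. The lowest part of the identity $(S_{<k},(S_{<k},S_{<k}))=0$ is $\delta O_k=0$. Lemma 5 gives $W_k\in\mathcal W$, of weight $2$, with $2\delta W_k=-O_k$. Adding $W_k$ removes $O_k$ and otherwise changes only terms of higher degree. Since $\chi$ has weight ½ and no weight is negative, $W_k=0$ for $k>4$.

For uniqueness, suppose that two solutions first differ in degree $k\ge2$. Their difference in that degree is a $\delta$-cycle. It therefore equals $\delta B$, with $B$ of weight $1$, degree $k$ in $\chi$, and antighost number $k+1$. If $B\ne0$, the weight forces $k=2$ and forces all other factors to be $\pi_{ab}$. A product of these cannot have antighost number $3$. Hence $B=0$. This argument uses only the part of degree $k$ of the master equation, which proves the last assertion. ∎

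The table of weights now lists all possible terms.

In $W_2$, the factors other than $\chi\chi$ have weight $1$ and antighost number $2$. So they contain either exactly one of $\pi,C_1^*,\chi^*$, or they are $\Psi^*\Psi^*$. After integration by parts,
$$W_2=h\Big(P_u+X_\Sigma+\eta\frac\partial{\partial\chi}\Big)+W_\Psi,\qquad u=\nabla_v+n.\tag{6}$$
Here $v,\Sigma,\eta,W_\Psi$ have the shapes stated in Theorem 1, and $n$ is antifield-independent of weight $2$.

In $W_3$ and $W_4$ the remaining weights are ½ and $0$. Hence
$$W_3\sim\int\mathrm{vol}\;\chi^3\,\Psi^*\pi_{ab},\qquad W_4\sim\int\mathrm{vol}\;\chi^4\,\pi_{ab}\pi_{cd}.$$

By (5), the part of degree two in $\chi$ of the master equation is the **closure relation**
$$\sigma^2\Phi+\hat L_u\Phi-X_{d_F\Sigma}\Phi+\sigma_\eta\Phi+\delta(W_\Psi,\Phi)=0,\qquad\Phi=e,\phi,A,\Psi,\tag{7}$$
where $\sigma_\eta\Phi=\eta\frac\partial{\partial\chi}(\sigma\Phi)$.

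**Proposition 7.** *If $\sigma$ is symmetric, then $W_3=W_4=0$ and $n$ is given by (1).*

*Proof.* Let $Q=(S^{\rm II},\cdot)$. None of $W_2,W_3,W_4$ contains $e^*$, so $Qe=L_{\mathbf c}e+te$ exactly.

The antifield-dependent part of $Q\mathbf c$ is a Lorentz generator $n'$, namely the derivative of $W_3+W_4$ with respect to $\pi_{ab}$. Let $t'$ be the antifield-dependent part of $Qt$. The antifield-dependent part of $Q^2e=0$ reads
$$n'_{ab}+t'_{ab}=0.$$
The first term is skew and the second is symmetric, so both vanish. Since $W_3$ and $W_4$ are homogeneous of positive degree in $\pi_{ab}$, they vanish too.

Next, $\sigma^2e=(\sigma t-t^2)e$. The matrix $t^2$ is skew, because $t$ is symmetric with odd entries. The operator $L_u$ acts on $e$ by the matrix $\nabla_bv_a+n_{ab}$, and $\sigma_\eta$ acts by a symmetric matrix. The skew part of (7) for $\Phi=e$ is therefore $n_{ab}=\nabla_{[a}v_{b]}+(t^2)_{ab}$. ∎

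## 5. Proof of Theorem 1

By Propositions 6 and 7, $S^{\rm II}=S_0+h(Q_0)+W_\Psi$ solves the master equation. Its differential $Q$ satisfies
$$Q\mathbf c=\tfrac12[\mathbf c,\mathbf c]+u,\qquad Qu=[\mathbf c,u].\tag{8}$$
The second identity follows from $Q^2\mathbf c=0$. The action (2) is $S=S^{\rm II}+\Theta$, where
$$\Theta=\tfrac12\langle y,y\rangle+\langle L_{\mathbf c}y,y^*\rangle+\tfrac12\langle L_uy^*,y^*\rangle .$$

Because $u$ contains no antifields, the only antifield in $\Theta$ is $y^*$. Infinitesimal automorphisms are skew for $\langle\,,\rangle$, since $H$ is invariant and $y,y^*$ are half-densities. Using that $y$ is even and $y^*$ is odd, we obtain
$$\tfrac12(\Theta,\Theta)=\langle L_{\mathbf c}y+L_uy^*,\;y-L_{\mathbf c}y^*\rangle .$$
Skewness also gives
$$\langle L_{\mathbf c}y,y\rangle=0,\qquad\langle L_{\mathbf c}y,L_{\mathbf c}y^*\rangle=\tfrac12\langle L_{[\mathbf c,\mathbf c]}y,y^*\rangle,$$
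$$\langle L_uy^*,y\rangle=-\langle L_uy,y^*\rangle,\qquad\langle L_uy^*,L_{\mathbf c}y^*\rangle=\tfrac12\langle L_{[\mathbf c,u]}y^*,y^*\rangle .$$
Combining these with (8),
$$\tfrac12(\Theta,\Theta)=-\langle L_{Q\mathbf c}\,y,y^*\rangle-\tfrac12\langle L_{Qu}\,y^*,y^*\rangle=-Q\Theta .$$
Therefore $\frac12(S,S)=Q\Theta+\frac12(\Theta,\Theta)=0$.

Conversely, setting $y=y^*=0$ in a solution of the form (2) gives a solution as in Proposition 6. This proves uniqueness, and shows that (7) determines the data. ∎

## 6. Proof of Theorem 2

**The hypotheses.** (H1) and (H2) hold by inspection and by the cited invariance. In case (b), (H3) holds by definition.

In case (a) with $\beta=0$, the action is quadratic in $\omega$, and its field equation for $\omega$ is (3). So (H3) holds with $H=H_0$. Since $\mathcal T^a\wedge\mathcal T_a=(\kappa\wedge\kappa)_{ab}\wedge e^a\wedge e^b$, the Holst term replaces $H_0$ by $H_0((1+\beta'\star)\,\cdot\,,\cdot)$. Here $\star$ is the Hodge operator on $\Lambda^2V$ and $\beta'$ is a real multiple of $\beta$. As $\star^2=-1$, this form is nondegenerate.

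We first determine the data in (7) for $\sigma_0$. They exist by Proposition 6, so it suffices to compare the terms containing derivatives of $\chi$ or $\psi$. Below, dots denote terms containing neither.

Put $\rho_{\mu\nu}=\hat D_\mu\psi_\nu-\hat D_\nu\psi_\mu$. Apply $\sigma_0$ to (3) and to $\hat F$. In both, the derivatives of $\chi$ cancel. Solving the first equation by the usual cyclic permutation of indices, we find
$$(\sigma_0\hat\omega)_{abc}=\tfrac14\bar\chi(\gamma_c\rho_{ab}-\gamma_a\rho_{bc}+\gamma_b\rho_{ca})+\cdots,\qquad\sigma_0\hat F_{bcde}=-\tfrac{3\sqrt2}2\bar\chi\gamma_{[bc}\rho_{de]}+\cdots .\tag{9}$$

**The gauge parameters.** Let $\Lambda_{ab}=\frac12\bar\chi\gamma_aT_b\chi$. It is skew, because $\bar\chi\chi=0$ and $\bar\chi\gamma^{abcd}\chi=0$. Put
$$u_0=-\hat D_K-\Lambda,\qquad\eta_0=K^a\psi_a .$$
Directly, and by (3),
$$\sigma_0^2e^a_\mu=\hat D_\mu K^a+\Lambda^a{}_\mu,\qquad L_{\hat D_K}e^a_\mu=\hat D_\mu K^a+\tfrac12\bar\eta_0\gamma^a\psi_\mu .$$
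So $(u_0,\eta_0)$ satisfies (7) on $e$.

On the gravitino, $L_{\hat D_K}\psi_\mu=K^\nu\rho_{\nu\mu}+\hat D_\mu\eta_0$. Together with (9), this gives
$$\sigma_0^2\psi_\mu+L_{u_0}\psi_\mu+(\sigma_0)_{\eta_0}\psi_\mu=N_\mu(\rho)+\cdots,\tag{10}$$
with $N$ as in (4).

Write the true parameters as $u_0+\nabla_{v'}+n'$ and $\eta_0+\eta'$. Then (7) on $e$ becomes
$$\nabla_bv'_a+n'_{ab}+\tfrac12\bar\eta'\gamma_a\psi_b=0 .$$
The terms with $\nabla\chi$ in its symmetric part give $\nabla_{(a}v'_{b)}=0$ for every $\chi$. Since $v'\sim\chi\chi$, this forces $v'=0$. Consequently $n'$ contains no derivative of $\chi$.

By (10), the only remaining terms with $\nabla\chi$ in (7) on $\psi$ are those of $\nabla\eta'$. Since $\eta'\sim\chi\chi\psi$, this forces $\eta'=0$, and then $n'=0$.

In case (b),
$$\sigma_0^2A_{\mu\nu\rho}=-\tfrac{3\sqrt2}8\nabla_{[\mu}(\bar\chi\gamma_{\nu\rho]}\chi)+\cdots .$$
By (7), the displayed term equals $(d\Sigma)_{\mu\nu\rho}=3\nabla_{[\mu}\Sigma_{\nu\rho]}$. This gives the stated $\Sigma$.

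**The quadratic term.** Write $(W_\Psi,\psi_a)=(\mathsf M\zeta)_a$. Varying $S_0$ gives $\delta\zeta^a=-\gamma^{abc}\rho_{bc}+\cdots$. By (10), the terms with $\nabla\psi$ in (7) say that
$$(\mathsf M\zeta)_a=N_a(\rho)\qquad\text{whenever}\qquad\zeta^a=\gamma^{abc}\rho_{bc},$$
for an arbitrary spinor-valued two-form $\rho$.

The identities $\gamma^{abc}\gamma_b=-(D-2)\gamma^{ac}$ and $\gamma^{abc}\gamma_{bc}=-(D-1)(D-2)\gamma^a$ show that $\gamma^{abc}r_{bc}=\zeta^a$. Hence $\mathsf M\zeta=N(r)$ for all $\zeta$. Euler's identity gives the stated $W_\Psi$.

**Passing to $\sigma=\sigma_0+L_\ell$.** By Lorentz covariance of $\sigma_0$,
$$\sigma^2=\sigma_0^2-(\sigma_0)_{L_\ell\chi}+(\text{a Lorentz rotation}).$$
Also $\sigma_\eta$ and $(\sigma_0)_\eta$ differ by a Lorentz rotation. So (7) holds for $\sigma$ with the same $v,\Sigma,W_\Psi$, with $\eta=\eta_0+L_\ell\chi$, and with some $n$. By Propositions 6 and 7, these are the data of Theorem 1. ∎

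## 7. Proof of Theorem 3

The argument is a version of the familiar counting of off-shell degrees of freedom. Suppose that the action is linear in the antifields. Then its closure relation contains no field equations. On $\kappa$ it reads
$$\sigma'^2\kappa+L_u\kappa+\sigma'_\eta\kappa=0 .$$
As in Section 6, the symmetric part of the closure relation on $e$ shows that the vector part of $u$ is $-K$.

Collect the terms of shape $\chi\chi\nabla\kappa$.

- In $L_u\kappa$ they are $-K^a\nabla_a\kappa$.
- In $\sigma'_\eta\kappa$ there are none, since $\eta\sim\chi\chi\psi$ by weight.
- In $\sigma'^2\kappa$ they arise, again by weight, only by composing a term $\mathsf a(\chi,\nabla)\psi$ of $\sigma'\kappa$ with a term $\mathsf b(\chi)\kappa$ of $\sigma'\psi$.

We obtain the polynomial identity
$$\mathsf a(\chi,z)\,\mathsf b(\chi)=(K\cdot z)\,\mathrm{Id}_{V\otimes\Lambda^2V}.$$
Choose $\chi$ and $z$ with $K\cdot z\ne0$. Then $\mathsf b(\chi)$ embeds $V\otimes\Lambda^2V$ into the space of vector-spinors. This is impossible, since $24>16$ for $D=4$ and $605>352$ for $D=11$. ∎

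## 8. Comparison with the action of [CF]

For $m=\beta=0$, Theorem 2(a) has the same classical action and the same BV field space as [CF], up to conventions and a change of ghost coordinates. Its supersymmetry differs from the Deser–Zumino transformation used there by a Lorentz rotation and by terms that vanish on shell.

We now show that the action printed in [CF] does not solve the master equation. In their notation, $\omega^\dagger=e\check\omega$ and $\varphi^\mu=\bar\chi\gamma^\mu\chi$. Put $k=\iota_\varphi e=\bar\chi\gamma\chi$. Let $q$ be the Hamiltonian vector field of the part of their action quadratic in the antifields. The part of $Q^2e$ quadratic in the antifields is $q^2e$, so it must vanish.

At $\xi=0$ their formulas give
$$qe=\tfrac12\iota_\varphi\check\omega,\qquad q\omega^\dagger=q\chi=q\xi=q\varphi=0 .$$
Write $\check\omega^2=e^2B$, with $B$ a scalar two-form. Then $e\,q\check\omega=-\frac14\iota_\varphi(e^2B)$. Multiplication by $e$ is injective on $\Omega^{(2,1)}$, so
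$$q\check\omega=-\tfrac14(2kB+e\,\iota_\varphi B),\qquad q^2e=\pm\tfrac18\,k\,\iota_\varphi B .$$
Take $\check\omega=\theta_1e^0e^1v_2+\theta_2e^2e^3v_3$, where the $\theta_i$ are odd, the $e^a$ are the components of the coframe, and the $v_a$ are a basis of $V$. Then $B$ is a nonzero multiple of $\theta_1\theta_2e^0e^1$. Since $\bar\chi\gamma^0\chi\ne0$ for $\chi\ne0$, we get $q^2e\ne0$.

The same term appears in the computation of $\frac{e^2}2q^2e$ in [CF], as $-\frac1{16}k\,\iota_\varphi(\check\omega^2)$. It is discarded there using the claim that $\iota_\varphi(k\,\Xi)=0$ for all $\Xi\in\Omega^{(4,2)}$. That claim fails, because contraction with a nonzero vector is injective on four-forms.

The Deser–Zumino transformations do have a covariant completion. Adjoining the pair $\kappa,\kappa^*$, with $\delta\kappa^*=-\kappa$, preserves Lemmas 4 and 5. The existence part of Proposition 6 then gives a solution of degree at most four in $\chi$, hence of rank at most four. Whether rank two can be reached with that particular off-shell form of the supersymmetry is not decided here.
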